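\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\so}{\mathrm{so}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\w}{\omega}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Density and weak bases in $k^*$-metrizable spaces]{Density, Covering Properties and Weak Bases in $k^*$-Metrizable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every $k^*$-metrizable $k$-space is hereditarily meta-Lindel\"of, and that density, extent and $k$-network weight coincide in each of its subspaces. This solves a problem of Banakh, Bogachev and Kolesnikov, who obtained the equality of density and $k$-network weight for regular spaces under the Continuum Hypothesis. An example shows that cellularity cannot be added to the list.

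We also prove that $k^*$-metrizable $k$-spaces of finite sequential order are stratifiable, and that regular spaces of finite sequential order with a $\sigma$-compact-finite weak base are $g$-metrizable. Both assertions fail at sequential order $\omega$. In particular, there is in ZFC a zero-dimensional space with a $\sigma$-compact-finite weak base which is not $g$-metrizable.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

In this paper we study the cardinal invariants and covering properties of the $k^*$-metrizable spaces of Banakh, Bogachev and Kolesnikov \cite{BBK}. A Hausdorff space $X$ is {\em $k^*$-metrizable} if there are a metrizable space $M$, a continuous map $\pi:M\to X$, and a possibly discontinuous section $\lambda:X\to M$ of $\pi$ which sends compact sets to sets with compact closure. For regular spaces this is equivalent to having a $\sigma$-compact-finite $k$-network, a property studied earlier by Liu and Tanaka \cite{LT1}, \cite{LT2}.

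The principal theorem of \cite{BBK} on cardinal invariants, Theorem~5.3, states that a $k^*$-metrizable $k$-space $X$ satisfies
\begin{align*}
d(X)\le knw(X)&=nw(X)=s(X)=\ext(X)=l(X)\\
&=ml(X)\cdot d(X)=d_1(X)\le \so(X)\cdot d(X).
\end{align*}
Here $ml(X)$ is the meta-Lindel\"of number and $\so(X)\le\w_1$ is the sequential order; the other invariants are recalled in Section~\ref{s2}. Problem~5.4 of \cite{BBK} asks whether the first inequality is an equality for regular $X$. Equivalently, is every separable regular $k$-space with a $\sigma$-compact-finite $k$-network an $\aleph_0$-space? The answer is affirmative under the Continuum Hypothesis \cite[Corollary~5.10]{BBK}; see also \cite{LT1}. It is also affirmative for meta-Lindel\"of spaces. The meta-Lindel\"of property was established by Foged \cite{Fo} for $k$-spaces which are $\aleph$-spaces, by Lin \cite{Lin} for $k$-semistratifiable $k$-spaces, and in \cite[Theorem~5.7]{BBK} for $k^*$-metrizable $k$-spaces of countable extent-character.

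In Section~\ref{s1} we show that no additional assumption is needed. By Theorem~\ref{expansion}, every $k^*$-metrizable $k$-space has a $k$-network with a compact-countable open expansion, and hence is hereditarily meta-Lindel\"of. In Section~\ref{s2} we deduce our first main result, Theorem~\ref{main}: the equalities
$$d(Y)=d_1(Y)=\ext(Y)=s(Y)=l(Y)=nw(Y)=knw(Y)$$
hold for every subspace $Y$ of such a space. Neither the Continuum Hypothesis nor regularity is used.

One would like to explain these equalities by a structure theorem which replaces compact-finite families by locally finite, or at least closure-preserving, ones. The best known question of this kind asks whether every regular space with a $\sigma$-compact-finite weak base is {\em $g$-metrizable}, that is, has a $\sigma$-locally finite weak base. It goes back to the work of Liu and Tanaka \cite{LT1}, \cite{LT2}; see \cite{LY} and \cite{LLL} for partial results and \cite{LZ} for a survey of the area. For $\sigma$-hereditarily closure-preserving weak bases the answer is affirmative, by a theorem of Liu \cite{Liu}. To our knowledge the compact-finite case has remained open.

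The answer depends on the sequential order. In Section~\ref{s3} we prove that a $k^*$-metrizable $k$-space of finite sequential order is stratifiable. In Section~\ref{s4} we show that a regular space with a $\sigma$-compact-finite weak base is $g$-metrizable if it is separable or has finite sequential order. Our second main result, Theorem~\ref{example}, answers the general question negatively. The counterexample has density $\aleph_1$ and sequential order $\w$, so both parameters are as small as possible.

Finally, in Section~\ref{s5} we construct a $k^*$-metrizable $k$-space of countable cellularity and density $\mathfrak c$. Thus cellularity cannot be included in Theorem~\ref{main}. This last space is not regular, and the corresponding question for regular spaces is left open.

\section{Open expansions of $k$-networks}\label{s1}

In this section we enlarge the members of a natural $k$-network to open sets, in such a way that each compact set meets only countably many of them.

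All spaces are Hausdorff. For $A\subset X$ we write $\cl_1(A)$ for the set of limits of sequences from $A$ that converge in $X$. Starting with $\cl_0(A)=A$, iterating this operation and taking unions at limit stages, we obtain the sets $\cl_\alpha(A)$. The {\em sequential order} $\so(X)$ of a sequential space $X$ is the least $\alpha$ such that $\cl_\alpha(A)=\overline A$ for all $A\subset X$.

An indexed family $\{A_i\}$ is {\em compact-finite} (resp. {\em compact-countable}) if each compact set meets $A_i$ for only finitely (resp. countably) many indices $i$. A family $\NN$ is a {\em $k$-network} if, whenever a compact set $K$ lies in an open set $U$, some finite $\FF\subset\NN$ satisfies $K\subset\bigcup\FF\subset U$. Regular spaces with a countable (resp. $\sigma$-locally finite) $k$-network are called {\em $\aleph_0$-spaces} (resp. {\em $\aleph$-spaces}). We shall use the following parts of \cite[Theorem~6.4]{BBK}.

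\begin{theorem}[Banakh--Bogachev--Kolesnikov]\label{char}
Let $X$ be a space.
\begin{enumerate}
\item If $X$ is regular, then it is $k^*$-metrizable if and only if it has a $\sigma$-compact-finite $k$-network.
\item Suppose that the compact subsets of $X$ are sequentially compact, and that $X$ has a $\sigma$-compact-finite family $\NN$ with the following property: whenever a sequence converges to a point of an open set $U$, some $N\in\NN$ with $\cl_1(N)\subset U$ contains infinitely many of its terms. Then $X$ is $k^*$-metrizable.
\end{enumerate}
\end{theorem}

Given a $k^*$-metrizable $k$-space $X$, we fix $\pi:M\to X$ and $\lambda:X\to M$ as in the definition, and a compatible metric $\rho\le1$ on $M$. Each compact set $K\subset X$ equals $\pi(\overline{\lambda(K)})$ and is therefore metrizable. Hence $X$ is sequential. Since $\pi$ is continuous and $\pi\circ\lambda$ is the identity, we also have:
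\begin{itemize}
\item[$(*)$] if $x_i\to x$ in $X$, then a subsequence of $(\lambda(x_i))$ converges to a point of $\pi^{-1}(x)$.
\end{itemize}

For every $n\in\w$ choose a locally finite open cover $\{V_a\}_{a\in I_n}$ of $M$ by sets of diameter at most $2^{-n}$. We take the index sets $I_n$ pairwise disjoint and put
$$I=\bigcup_{n\in\w}I_n,\qquad P_a=\lambda^{-1}(V_a)\subset\pi(V_a)\quad(a\in I).$$

\begin{lemma}\label{network}
The sets $P_a$ have the following properties.
\begin{enumerate}
\item For each $n$, the family $\{P_a\}_{a\in I_n}$ is a compact-finite cover of $X$.
\item The family $\{P_a\}_{a\in I}$ is a $k$-network for $X$.
\item For each $z\in M$ and $n\in\w$ there is $a\in I$ such that $z\in V_a$ and $\pi(V_a)$ meets $P_c$ for only finitely many $c\in I_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset X$ be compact. The compact set $\overline{\lambda(K)}$ meets $V_a$ for only finitely many $a\in I_n$, which gives (1). If $U\supset K$ is open, then $\overline{\lambda(K)}\subset\pi^{-1}(U)$. For large $n$, every $V_a$ with $a\in I_n$ that meets $\overline{\lambda(K)}$ lies in $\pi^{-1}(U)$. The corresponding sets $P_a$ cover $K$ and lie in $U$, which gives (2).

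For (3), choose $a_i\in I_i$ with $z\in V_{a_i}$ for each $i\in\w$. If no $a_i$ has the required property, we can select pairwise distinct $c_i\in I_n$ and points $z_i\in V_{a_i}$ with $\pi(z_i)\in P_{c_i}$. Then $z_i\to z$, and the compact set $\{\pi(z)\}\cup\{\pi(z_i):i\in\w\}$ contradicts (1).
\end{proof}

As in \cite{Fo} and \cite[Theorem~5.7]{BBK}, our open sets will be unions taken along finite chains of members of a $k$-network. The difference is that we control the chains by Lemma~\ref{network}(3), which concerns neighborhoods in $M$. Consequently we need no information on how many sets $P_a$ meet a neighborhood in $X$.

\begin{theorem}\label{expansion}
For every $k^*$-metrizable $k$-space $X$ there are open sets $O_a\supset P_a$ such that the family $\{O_a\}_{a\in I}$ is compact-countable.
\end{theorem}

\begin{proof}
For $a\in I$ and $n\in\w$ let
$$\Gamma_n(a)=\{c\in I_n:P_c\cap\pi(V_a)\ne\emptyset\}.$$
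Write $a\to c$ if, for some $n$, the set $\Gamma_n(a)$ is finite and contains $c$. Only countably many arrows leave each $a$. Hence the set $R(a)$ of indices that can be reached from $a$ by a finite path of arrows is countable. We allow paths of length zero, so $a\in R(a)$. For $b\in I$ put
$$O_b=\bigcup\{P_a:a\in I,\ b\in R(a)\}\supset P_b.$$
A compact set $K$ meets $O_b$ if and only if $b$ belongs to the set $\bigcup\{R(a):P_a\cap K\neq\emptyset\}$. This set is countable by Lemma~\ref{network}(1).

It remains to show that $O_b$ is open. Otherwise, as $X$ is sequential, there is a sequence $(x_i)$ in $X\setminus O_b$ converging to a point $x\in O_b$. Choose $n\in\w$ and $c\in I_n$ such that $x\in P_c$ and $b\in R(c)$. By $(*)$ we may assume that $\lambda(x_i)\to z$, where $\pi(z)=x$. Lemma~\ref{network}(3) provides $a\in I$ such that $z\in V_a$ and $\Gamma_n(a)$ is finite. Since $x\in P_c\cap\pi(V_a)$, we have $a\to c$. Thus $b\in R(a)$ and $P_a\subset O_b$. But $\lambda(x_i)\in V_a$ for large $i$, and then $x_i\in P_a\subset O_b$, a contradiction.
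\end{proof}

Recall that a space is {\em meta-Lindel\"of} if each of its open covers has a point-countable open refinement. A space $X$ has the {\em Collins--Roscoe property} (cf. \cite{CR}) if one can assign to each $y\in X$ a countable family $\GG(y)$ of subsets of $X$ so that $\bigcup_{y\in A}\GG(y)$ contains a network at $x$ whenever $x\in\overline A$.

\begin{corollary}\label{meta}
Every $k^*$-metrizable $k$-space $X$ is hereditarily meta-Lindel\"of and has the Collins--Roscoe property.
\end{corollary}

\begin{proof}
Let $\U$ be a family of open subsets of $X$. For each $a$ such that $P_a$ lies in a member of $\U$, choose such a member $U_a$. The open sets $O_a\cap U_a$ form a point-countable family which refines $\U$, and they cover $\bigcup\U$ by Lemma~\ref{network}(2). This proves the first assertion.

For the second, let $\GG(y)=\{P_a:y\in O_a\}$. If $x\in\overline A$ and $x\in P_a$, then $O_a$ contains some $y\in A$, and $P_a\in\GG(y)$.
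\end{proof}

\section{Cardinal invariants of $k^*$-metrizable $k$-spaces and their subspaces}\label{s2}

In this section we solve Problem~5.4 of \cite{BBK}. By convention, all cardinal invariants are at least $\aleph_0$. For a space $Y$ we denote by
\begin{itemize}
\item $d(Y)$ and $l(Y)$ its density and Lindel\"of number;
\item $s(Y)$ and $\ext(Y)$ the suprema of the sizes of its discrete subspaces and of its closed discrete subspaces;
\item $nw(Y)$ and $knw(Y)$ the least sizes of a network and of a $k$-network;
\item $d_\alpha(Y)$ the least size of a set $D\subset Y$ with $\cl_\alpha(D)=Y$;
\item $c(Y)$ its cellularity, the supremum of the sizes of disjoint families of non-empty open sets.
\end{itemize}

\begin{lemma}\label{extent}
Let $\{A_j\}_{j\in J}$ be a compact-finite family in a $k$-space $X$. If each $A_j$ meets a subspace $Y$, then $|J|\le\ext(Y)$.
\end{lemma}

\begin{proof}
Pick $y_j\in A_j\cap Y$. The function $j\mapsto y_j$ is finite-to-one, and its range meets each compact set in a finite set. So every subset of the range is closed in $X$, and the range is closed and discrete in $Y$.
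\end{proof}

\begin{theorem}\label{main}
If $Y$ is a subspace of a $k^*$-metrizable $k$-space $X$, then
$$d(Y)=d_1(Y)=\ext(Y)=s(Y)=l(Y)=nw(Y)=knw(Y)=knw(\overline Y).$$
\end{theorem}

\begin{proof}
Let $J=\{a\in I:P_a\cap Y\ne\emptyset\}$ and $\kappa=\max\{|J|,\aleph_0\}$. The sets $P_a\cap Y$, $a\in J$, form a $k$-network for $Y$, so $knw(Y)\le\kappa$. Applying Lemma~\ref{extent} to each set $J\cap I_n$, we get $\kappa\le\ext(Y)$. Since $s(Y)$, $l(Y)$ and $nw(Y)$ lie between $\ext(Y)$ and $knw(Y)$, these five cardinals are equal to $\kappa$.

Let $D$ be dense in $Y$. For each $a\in J$ the open set $O_a$ of Theorem~\ref{expansion} meets $Y$, and hence meets $D$. Each point of $D$ belongs to $O_a$ for only countably many $a$. Therefore $\kappa\le d(Y)\le d_1(Y)$.

Next, pick $y_a\in P_a\cap Y$ for each $a\in J$. Given $y\in Y$, choose $a_n\in I_n$ with $y\in P_{a_n}$. Then $\rho(\lambda(y_{a_n}),\lambda(y))\le2^{-n}$, and the continuity of $\pi$ gives $y_{a_n}\to y$. Thus $d_1(Y)\le\kappa$.

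Finally, applying what we have proved to $\overline Y$, we obtain $knw(Y)\le knw(\overline Y)=d(\overline Y)\le d(Y)=knw(Y)$.
\end{proof}

Recall that the {\em $k$-coreflexion} $kX$ is the set $X$ with the finest topology that agrees with the original one on compact sets. It is a $k$-space with the same compact sets and convergent sequences as $X$, and it is $k^*$-metrizable whenever $X$ is \cite[Proposition~3.3]{BBK}. Since $d(kX)\le d_\alpha(X)\le d_1(kX)$ for $\alpha\ge 1$, Theorem~\ref{main} removes the factor $\so(X)$ from \cite[Corollary~5.12]{BBK} as well.

\begin{corollary}\label{coreflexion}
If $X$ is $k^*$-metrizable, then $knw(X)\le knw(kX)=d(kX)=d_\alpha(X)$ for every ordinal $\alpha\ge1$.
\end{corollary}

By Theorem~\ref{char}(1), our results take the following form for regular spaces.

\begin{corollary}
A regular $k$-space with a $\sigma$-compact-finite $k$-network is hereditarily meta-Lindel\"of, and each of its separable subspaces is an $\aleph_0$-space.
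\end{corollary}

\section{$k^*$-Metrizable spaces of finite sequential order}\label{s3}

By \cite[Theorem~7.1]{BBK}, a $k^*$-metrizable $k$-space of sequential order at most $1$ is a closed image of a metrizable space, and so is stratifiable. In this section we extend the latter conclusion to all finite orders.

A space $X$ is {\em monotonically normal} if to each pair $(H,K)$ of disjoint closed sets one can assign an open set $U(H,K)\supset H$ whose closure misses $K$, and the assignment is {\em monotone}: $U(H,K)\subset U(H',K')$ whenever $H\subset H'$ and $K\supset K'$. It is {\em semi-stratifiable} if to each closed set $F$ one can assign open sets $G(n,F)$, $n\in\w$, which increase with $F$ and satisfy $\bigcap_nG(n,F)=F$. Heath, Lutzer and Zenor \cite{HLZ} proved that a space is stratifiable if and only if it has both properties. Stratifiable spaces are paracompact and have a $\sigma$-discrete network; see \cite[\S5]{Gru}.

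We write $A\Subset S$ if every sequence converging to a point of $A$ is eventually in $S$. Equivalently, $A\cap\cl_1(X\setminus S)=\emptyset$. In the terminology of \cite{BBK}, the set $S$ is then a {\em sequential barrier} for $A$.

\begin{lemma}\label{chain}
Let $X$ be a sequential space with $\so(X)\le m<\w$. If $A_0\Subset A_1\Subset\dots\Subset A_m$, then $A_0\subset\Int A_m$.
\end{lemma}

\begin{proof}
By induction, $\cl_j(X\setminus A_m)\subset X\setminus A_{m-j}$ for $j\le m$. For $j=m$ the left-hand side is the closure of $X\setminus A_m$.
\end{proof}

Sequential versions of semi-stratifiability and monotone normality were obtained in \cite[Theorem~7.9 and Proposition~7.10]{BBK} by transferring the corresponding operators from $M$ to $X$. We shall iterate operators of this kind, and for this purpose we apply them to sets which need not be closed.

\begin{theorem}\label{finite}
Every $k^*$-metrizable $k$-space of finite sequential order is stratifiable. In particular, it is regular and paracompact.
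\end{theorem}

\begin{proof}
Let $\so(X)\le m$, where $1\le m<\w$. We use the notation of Section~\ref{s1} and put $\rho(z,\emptyset)=1$. For $A,B\subset X$ let
$$D(A,B)=\{x\in X:\rho(\lambda(x),\pi^{-1}(A))<\rho(\lambda(x),\pi^{-1}(B))\}.$$
This set increases with $A$ and decreases with $B$.

\begin{claim}\label{operator}
If $B$ is closed and $\cl_1(A)\cap B=\emptyset$, then $A\Subset D(A,B)$ and $\cl_1(D(A,B))\cap B=\emptyset$.
\end{claim}

Consider the continuous function $f(z)=\rho(z,\pi^{-1}(A))-\rho(z,\pi^{-1}(B))$ on $M$. It is negative on $\pi^{-1}(A)$, because $\pi^{-1}(B)$ is closed and misses $\pi^{-1}(A)$. It is positive on $\pi^{-1}(B)$, because $\pi$ maps the closure of $\pi^{-1}(A)$ into $\cl_1(A)$. By $(*)$, the limit of a sequence from $X\setminus D(A,B)$ has the form $\pi(z)$ with $f(z)\ge0$, so it is not in $A$. Likewise, the limit of a sequence from $D(A,B)$ has the form $\pi(z)$ with $f(z)\le0$, so it is not in $B$. This proves the claim.
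\smallskip

Let $H,K$ be disjoint closed sets. Put $K_0=K$ and $K_{j+1}=D(K_j,H)$. By the claim and induction, $K_j\Subset K_{j+1}$ and $\cl_1(K_j)\cap H=\emptyset$ for all $j$. Define
$$E(H,K)=X\setminus\Int K_m.$$
This closed set misses $K$ by Lemma~\ref{chain}. Also $H\Subset E(H,K)$, because $\cl_1(K_m)$ misses $H$. Each $K_j$ increases with $K$ and decreases with $H$, so the operator $E$ is monotone.

Now put $H_0=H$ and $H_{j+1}=E(H_j,K)$. These closed sets miss $K$ and satisfy $H_j\Subset H_{j+1}$. By Lemma~\ref{chain}, the set $U(H,K)=\Int H_m$ contains $H$. Its closure lies in $H_m$ and so misses $K$. Since $E$ is monotone, so is $U$. Thus $X$ is monotonically normal.
\smallskip

To prove that $X$ is semi-stratifiable, for $A\subset X$ let
$$G_n(A)=\{x\in X:\rho(\lambda(x),\pi^{-1}(A))<2^{-n}\}.$$
It follows from $(*)$ that $A\Subset G_n(A)$. Let $G_n^j$ be the $j$-th iterate of $G_n$, and for a closed set $F$ put $G(n,F)=\Int G_n^m(F)$. This set increases with $F$, and it contains $F$ by Lemma~\ref{chain}.

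Suppose that points $x_n\in G_n^{j+1}(F)$, defined for infinitely many $n$, converge to $x$. After thinning out, we may assume that $\lambda(x_n)\to z\in\pi^{-1}(x)$. Choose $z_n\in\pi^{-1}(G_n^j(F))$ with $\rho(z_n,\lambda(x_n))<2^{-n}$. Then the points $\pi(z_n)\in G_n^j(F)$ also converge to $x$. If $x\in\bigcap_nG(n,F)$, we apply this observation $m$ times, starting from the constant sequence $x_n=x$. We obtain a sequence in $F$ converging to $x$. Hence $\bigcap_nG(n,F)=F$.
\end{proof}

In a paracompact space the points of a closed discrete set have pairwise disjoint neighborhoods. So $\ext(X)\le c(X)\le d(X)$, and Theorem~\ref{main} gives

\begin{corollary}\label{cell}
If $X$ is a $k^*$-metrizable $k$-space of finite sequential order, then $c(X)=knw(X)$.
\end{corollary}

\section{$\sigma$-Compact-finite weak bases and $g$-metrizability}\label{s4}

In this section we find the least density and the least sequential order of a regular space with a $\sigma$-compact-finite weak base which is not $g$-metrizable.

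A {\em weak base} for $X$ is a family $\BB=\bigcup_{x\in X}\BB_x$, where each $\BB_x$ is a filter base of sets containing $x$, and a set $U$ is open if and only if for each $x\in U$ it contains a member of $\BB_x$. Conversely, if decreasing sequences of sets $B_k(x)\ni x$, $k\in\w$, are given on a set $X$, this rule defines a topology for which they form a weak base. We call it the topology {\em generated} by the sets $B_k(x)$.

The following facts are standard (cf. \cite{Si}). We include the short proofs.

\begin{lemma}\label{weak}
Let $\BB=\bigcup_x\BB_x$ be a weak base for a Hausdorff space $X$ such that every $\BB_x$ is countable.
\begin{enumerate}
\item $\{x\}\Subset S$ if and only if $S$ contains some $B\in\BB_x$. If $X$ is regular, one can require $\overline B\subset S$.
\item $X$ is sequential, and its compact subsets are sequentially compact.
\item A family $\{A_j\}$ is compact-finite provided that each $x\in X$ has some $B\in\BB_x$ meeting $A_j$ for only finitely many $j$.
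\item If $X$ is regular and $\BB$ is $\sigma$-compact-finite, then $X$ is a $k^*$-metrizable $k$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $B\in\BB_x$ and that a sequence with range $A\subset X\setminus B$ converges to $x$. The set $A\cup\{x\}$ is closed and $B$ misses $A$, so $X\setminus A$ is an open neighborhood of $x$, which is absurd. Hence $\{x\}\Subset B$. Conversely, let $(B_k)$ be a decreasing sequence in $\BB_x$ generating the same filter. Any choice of points $x_k\in B_k$ converges to $x$. In a regular space the same holds for $x_k\in\overline{B_k}$. So $\{x\}\Subset S$ forces $B_k\subset S$ (resp. $\overline{B_k}\subset S$) for some $k$.

2. By (1), sequentially open sets are open. Compact subsets of $X$ are closed, hence sequential, and hence sequentially compact \cite[3.10.31]{En}.

3. Otherwise, by (2), there are distinct indices $j_i$ and points $x_i\in A_{j_i}$ converging to some $x$. By (1), each $B\in\BB_x$ meets almost all $A_{j_i}$.

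4. By (1) and (2), Theorem~\ref{char}(2) applies with $\NN=\BB$.
\end{proof}

Note that the families $\BB_x$ are automatically countable if $\BB$ is $\sigma$-compact-finite.

\begin{theorem}\label{gmetr}
Let $X$ be a regular space with a $\sigma$-compact-finite weak base. If $X$ is separable or has finite sequential order, then $X$ is $g$-metrizable.
\end{theorem}

\begin{proof}
Write the weak base $\BB=\bigcup_x\BB_x$ as a union of compact-finite families $\BB^n$, $n\in\w$. If $X$ is separable, then $\ext(X)=\aleph_0$ by Lemma~\ref{weak}(4) and Theorem~\ref{main}. In this case $\BB$ is countable by Lemma~\ref{extent}.

Now let $\so(X)\le m<\w$. For $S\subset X$ put
$$S[n]=\bigcup\{B\in\BB^n:\overline B\subset S\}.$$
A convergent sequence from $S[n]$ has a subsequence in one of the sets $B$ occurring in this union. Hence $\cl_1(S[n])\subset S$. Moreover, if $\{x\}\Subset S$, then $\{x\}\Subset S[n]$ for some $n$, by Lemma~\ref{weak}(1).

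For $\tau=(n_0,\dots,n_m)\in\w^{m+1}$ and $B\in\BB^{n_0}$, let $F(B,\tau)$ be the closure of $B[n_1][n_2]\cdots[n_m]$. Since closure coincides with $\cl_m$, we have $F(B,\tau)\subset B$. For fixed $\tau$, the sets $F(B,\tau)$ thus form a compact-finite family of closed sets. In a $k$-space such a family is locally finite, because it is point-finite and the union of each of its subfamilies is closed.

Let $\FF_x$ consist of all sets $F(B,\tau)$ with $\{x\}\Subset F(B,\tau)$. By the preceding remarks, each member of $\BB_x$ contains a member of $\FF_x$. By Lemma~\ref{weak}(1), each member of $\FF_x$ contains a member of $\BB_x$. Therefore $\bigcup_x\FF_x$ is a $\sigma$-locally finite weak base.
\end{proof}

The next theorem shows that Theorems~\ref{finite} and \ref{gmetr} are sharp.

\begin{theorem}\label{example}
There is a zero-dimensional Hausdorff space $X$ such that
\begin{enumerate}
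\item $X$ has a $\sigma$-compact-finite weak base, and so is a $k^*$-metrizable $k$-space;
\item $X$ has no $\sigma$-closure-preserving $k$-network, and so is neither an $\aleph$-space nor $g$-metrizable;
\item $X$ is not normal;
\item $d(X)=\aleph_1$ and $\so(X)=\w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout the proof $\alpha$ ranges over the infinite countable ordinals. For each $\alpha$ fix a bijection $e_\alpha:\alpha\to\w$. For $n\in\w$ let
$$T_{\alpha,n}=\{(t,\alpha,n):t\in\alpha^{\le n}\}$$
be a copy of the countable tree of all sequences in $\alpha$ of length at most $n$. Its elements will be called {\em nodes}. Let $Z$ be the set of all functions from $\w$ to $\w_1$, and put
$$X=Z\cup\bigcup_{\alpha,n}T_{\alpha,n}.$$
Each $x\in X$ carries a word $w(x)$, namely $w(z)=z$ for $z\in Z$ and $w(t,\alpha,n)=t$. For a finite sequence $t$ of countable ordinals put
$$K_t=\{x\in X:t\subseteq w(x)\},\qquad C_t=\{x\in X:t\subsetneq w(x)\}.$$
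We give $X$ the topology generated by the following sets $B_k(x)$:
\begin{itemize}
\item $B_k(z)=C_{z|k}$ for $z\in Z$;
\item $B_k(x)=\{x\}\cup\{(t\cat\xi,\alpha,n):\xi<\alpha,\ e_\alpha(\xi)\ge k\}$ for $x=(t,\alpha,n)$ with $|t|<n$;
\item $B_k(x)=\{x\}$ for $x=(t,\alpha,n)$ with $|t|=n$.
\end{itemize}
Since $\bigcap_kB_k(x)=\{x\}$ for every $x$, all singletons are closed.
\medskip

{\em The space $X$ is zero-dimensional.} Each tree $T_{\alpha,n}$ is open. It is also closed, because it misses $B_n(z)$ for every $z\in Z$. In particular, $Z$ is closed.

Each set $K_t$ is open, since $B_{|t|}(x)\subset K_t$ for $x\in K_t$. If $z\in Z\setminus K_t$, then $B_{|t|}(z)$ misses $K_t$. If $x$ is a node outside $K_t$, then an immediate successor of $x$ can lie in $K_t$ only if its word is $t$. So some $B_k(x)$ misses $K_t$. Thus $K_t$ is clopen. Since $K_{z|(k+1)}\subset B_k(z)$, the sets $K_{z|k}$ form a neighborhood base at $z\in Z$.

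Now let $U$ be an open neighborhood of a node $x\in T_{\alpha,n}$. Let $V$ consist of those nodes $y\in T_{\alpha,n}$ which extend $x$ and for which the whole path from $x$ to $y$, endpoints included, lies in $U$. If $y\in V$ and $B_k(y)\subset U$, then $B_k(y)\subset V$. If $y\in T_{\alpha,n}\setminus V$, then no immediate successor of $y$ other than $x$ lies in $V$. Hence $V$ is clopen and $x\in V\subset U$. So $X$ is zero-dimensional, and therefore Hausdorff and regular.
\medskip

{\em Proof of} (1). We use Lemma~\ref{weak}(3). For fixed $n$ the trees $T_{\alpha,n}$ form a compact-finite family: for a node $x$ the set $B_0(x)$ meets at most one of them, and for $z\in Z$ the set $B_n(z)$ meets none. Each tree contains only countably many sets $B_k(x)$. Hence the sets $B_k(x)$, where $x$ is a node, form a $\sigma$-compact-finite family.

For fixed $k$ the family $\{C_t:|t|=k\}$ is compact-finite too. Indeed, if $w(x)$ has length at least $k$, then $B_k(x)\subset K_{w(x)|k}$ meets at most one of its members. If $w(x)$ has length less than $k$, then all words of points of $B_0(x)$ have length at most $k$, so $B_0(x)$ meets none. Together with Lemma~\ref{weak}(4), this proves (1).
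\medskip

Let $H$ be the set of all roots $(\emptyset,\alpha,n)$. It is closed, since its complement is $\bigcup_{|t|=1}K_t$.

\begin{claim}\label{diagonal}
For any open sets $G_n\supset H$, $n\in\w$, there are points $x_n\in G_n$ converging to a point of $Z$.
\end{claim}

We construct finite sequences $t_0\subset t_1\subset\cdots$ with $|t_k|=k$ so that for every $n\ge k$ the set
$$S_{k,n}=\{\alpha:t_k\in\alpha^k\text{ and }(t_k,\alpha,n)\in G_n\}$$
is uncountable. For $t_0=\emptyset$ this holds because $H\subset G_n$.

Suppose that $t_k$ has been chosen, and let $n>k$. Since $G_n$ is open, for each $\alpha\in S_{k,n}$ the set
$$F_{\alpha,n}=\{\xi<\alpha:(t_k\cat\xi,\alpha,n)\notin G_n\}$$
is finite. Call $\xi<\w_1$ {\em $n$-bad} if $\xi\in F_{\alpha,n}$ for all but countably many $\alpha\in S_{k,n}$. As $S_{k,n}$ is uncountable, any countable set of $n$-bad ordinals is contained in a single $F_{\alpha,n}$. So only finitely many ordinals are $n$-bad. Choose $\xi<\w_1$ which is not $n$-bad for any $n>k$, and put $t_{k+1}=t_k\cat\xi$. For each $n>k$ there are uncountably many $\alpha\in S_{k,n}$ with $\alpha>\xi$ and $\xi\notin F_{\alpha,n}$. All of them belong to $S_{k+1,n}$, so the construction continues.

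Let $z=\bigcup_kt_k$. Pick $\alpha_n\in S_{n,n}$ and put $x_n=(t_n,\alpha_n,n)$. Then $x_n\in G_n\cap K_{z|n}$, so $x_n\to z$. The claim is proved.
\medskip

{\em Proof of} (2). Suppose that $\bigcup_n\NN_n$ is a $k$-network for $X$ and that each $\NN_n$ is closure-preserving. Then the sets
$$G_n=X\setminus\bigcup\{\overline N:N\in\NN_0\cup\dots\cup\NN_n,\ \overline N\cap H=\emptyset\}$$
are open and contain $H$. Take $x_n\in G_n$ converging to $z\in Z$. The clopen set $K_{z|1}$ misses $H$, and it contains $z$ and almost all $x_n$. Hence finitely many members of the $k$-network, all contained in $K_{z|1}$, cover almost all $x_n$. It follows that $x_n\notin G_n$ for large $n$, a contradiction. Locally finite families are closure-preserving, and $g$-metrizable spaces are $\aleph$-spaces \cite{Fo82}. This gives the rest of (2).
\medskip

{\em Proof of} (3). Applying Claim~\ref{diagonal} to a constant sequence of open sets, we see that the closure of every neighborhood of $H$ meets $Z$. But $H$ and $Z$ are disjoint and closed.
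\medskip

{\em Proof of} (4). The nodes form a dense set of size $\aleph_1$, and the trees form an uncountable disjoint family of open sets. So $d(X)=\aleph_1$.

Let $x\in\overline A$. If $x\in Z$, then $x\in\cl_1(A)$, because $X$ is first countable at $x$. If $x=(t,\alpha,n)$, we show by induction on $n-|t|$ that $x\in\cl_{n-|t|}(A)$. We may assume that $x\notin A$. Then $\overline A\setminus\{x\}$ is not closed, so it meets every $B_k(x)$. Thus $|t|<n$, and $x$ is the limit of a sequence of its immediate successors lying in $\overline A$. The inductive hypothesis applies to these successors. Hence $\so(X)\le\w$. By (3) and Theorem~\ref{finite}, $\so(X)$ is not finite.
\end{proof}

\begin{remark}
{\rm The counting of bad ordinals is of the kind familiar from Gruenhage's work \cite{Gru80} on the square of the uncountable sequential fan. Non-normal regular $k^*$-metrizable $k$-spaces were already known, since Foged \cite{Fo} constructed a non-normal $k$-space which is an $\aleph$-space. The point of Theorem~\ref{example} is the combination of (1) and (2).

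In a $k$-semistratifiable space each closed set $H$ has open neighborhoods $G_n$ such that every compact set disjoint from $H$ misses almost all $G_n$. By Claim~\ref{diagonal}, our space is not $k$-semistratifiable. So even for regular spaces Corollary~\ref{meta} is not covered by Lin's theorem \cite{Lin}.}
\end{remark}

The space of Theorem~\ref{example} is the union of the closed metrizable subspace $Z$ and countably many closed discrete sets. It therefore does not settle the following question, which we have not been able to answer.

\begin{question}
Does every regular $k^*$-metrizable $k$-space have a $\sigma$-discrete network?
\end{question}

\section{The cellularity of $k^*$-metrizable $k$-spaces}\label{s5}

In a metrizable space the cellularity is equal to the invariants of Theorem~\ref{main}. By Corollary~\ref{cell} the same is true in $k^*$-metrizable $k$-spaces of finite sequential order. In this section we show that it fails in general.

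\begin{theorem}\label{ccc}
There is a submetrizable $k^*$-metrizable $k$-space $X$ with $c(X)=\aleph_0$ and $d(X)=\mathfrak c$.
\end{theorem}

\begin{proof}
We refine the topology of the Cantor cube $2^\w$. Let $\Omega=\w^{<\w}\cup\w^\w$. For $u\in\Omega$ and $k\in\w$ put
$$N_k(u)=\begin{cases}
\{u\}\cup\{u\cat i:i\ge k\}&\text{if $u$ is finite},\\
\{v\in\Omega:u|k\subseteq v\}&\text{if $u$ is infinite}.
\end{cases}$$
There are only countably many distinct sets $N_k(u)$. Define a bijection $\iota:\Omega\to2^\w$ by $\iota(u)=0^{u_0}10^{u_1}1\cdots$, completed by zeros if $u$ is finite. If $v\in N_k(u)$, then $\iota(v)|k=\iota(u)|k$.

Let $p=(x,y)$ range over the ordered pairs of distinct points of $2^\w$, and let $\Delta(p)=\min\{i:x(i)\ne y(i)\}$. Choose pairwise disjoint Cantor sets
$$Y_p\subset\{v\in2^\w:v|\Delta(p)=x|\Delta(p)\}.$$
To do this, select inductively pairwise disjoint nowhere dense Cantor sets, one in each basic clopen set, and split each of them into $\mathfrak c$ Cantor sets. Let $h_p:\Omega\to Y_p$ be the composition of $\iota$ with a homeomorphism of $2^\w$ onto $Y_p$. Put $r_p=h_p(\emptyset)$ and $Z_p=h_p(\w^\w)$.

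For $x\in2^\w$ let $L_k(x)=h_p(N_k(u))$ if $x=h_p(u)$, and let $L_k(x)=\{x\}$ if $x$ belongs to no $Y_p$. Put
$$J_k(x)=\bigcup\big\{Z_{(x,y)}\cup\{r_{(y,x)}\}:y\ne x,\ \Delta(x,y)\ge k\big\}.$$
Observe that the sets $J_0(x)$ are pairwise disjoint, and that $J_k(x)$ meets $Y_p$ only if $x$ is an entry of $p$ and $\Delta(p)\ge k$.

Let $X$ be the set $2^\w$ with the topology generated by the sets $B_k(x)=L_k(x)\cup J_k(x)$. Every neighborhood of $x$ in the Cantor cube contains some $B_k(x)$. So this topology is finer than the usual one. In particular, $X$ is submetrizable and Hausdorff, and Lemma~\ref{weak} applies to it. Thus $X$ is sequential.
\medskip

{\em The space $X$ is $k^*$-metrizable.} Let $F\subset\Omega$ be either $\w^\w$ or one of the sets $N_k(u)$. For each $v\in\Omega\setminus F$ we have $N_l(v)\cap F=\emptyset$ for large $l$. Also, $J_l(x)\cap Y_p=\emptyset$ for all $x$ when $l>\Delta(p)$. Hence $h_p(F)$ is closed in $X$. So all the sets $Z_p$ and $L_k(x)$ are closed.

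The set $J_k(x)\cup\{x\}$ is closed too. Indeed, let $x'$ lie outside it. Then $J_0(x')$ misses $J_k(x)$, and $x\notin B_l(x')$ for large $l$. The set $L_0(x')$ either equals $\{x'\}$ or lies in a single $Y_p$. In the latter case $Y_p\cap J_k(x)$ is one of the closed sets $\emptyset$, $Z_p$, $\{r_p\}$. In both cases $L_l(x')$ misses $J_k(x)$ for large $l$. It follows that the closures of $L_k(x)$ and $J_k(x)$ lie in $B_k(x)$.

By Lemma~\ref{weak}(3), the following families are compact-finite:
\begin{itemize}
\item $\{Y_p:\Delta(p)=m\}$ for fixed $m$, since $B_{m+1}(x)$ meets at most one of these sets;
\item the family of singletons outside $\bigcup_pY_p$, since $B_0(x)$ meets at most one of them;
\item $\{J_k(y):y\in X\}$ for fixed $k$, since $B_0(x)$ meets at most three of these sets.
\end{itemize}
Each $Y_p$ contains only countably many distinct sets $L_k(x)$. Hence the family $\NN$ of all sets $L_k(x)$ and $J_k(x)$ is $\sigma$-compact-finite. Suppose that a sequence converges to a point $x$ of an open set $U$. Choose $k$ with $B_k(x)\subset U$. The sequence is eventually in $B_k(x)$, so one of the sets $L_k(x)$, $J_k(x)$ contains infinitely many of its terms. By Theorem~\ref{char}(2), $X$ is $k^*$-metrizable.
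\medskip

{\em The density of $X$ is $\mathfrak c$.} The compact-finite family $\{Y_p:\Delta(p)=0\}$ has size $\mathfrak c=|X|$. Lemma~\ref{extent} and Theorem~\ref{main} give $d(X)=\ext(X)=\mathfrak c$.
\medskip

{\em The cellularity of $X$ is countable.} Suppose that $\U$ is an uncountable disjoint family of non-empty open sets. For each $U\in\U$ pick $x_U\in U$ and $k_U\in\w$ with $B_{k_U}(x_U)\subset U$. There are distinct $U,V\in\U$ with $k_U=k_V=k$ and $x_U|k=x_V|k$. For $p=(x_U,x_V)$ we then have $Z_p\subset U$ and $r_p\in V$.

Since $V$ is open and contains $h_p(\emptyset)$, we can inductively construct $u\in\w^\w$ such that $h_p(u|l)\in V$ for all $l$. The point $h_p(u)$ belongs to the open set $U$. Hence for some $l$ the set $U$ contains $h_p(N_l(u))$, and in particular the point $h_p(u|l)$. Thus $U\cap V\neq\emptyset$, a contradiction.
\end{proof}

The last paragraph also shows that the point $r_p$ and the closed set $Z_p$ have no disjoint neighborhoods, so this space is not regular. By Corollary~\ref{cell}, a regular example would have to have infinite sequential order. We do not know whether one exists.

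\begin{question}
Is $c(X)=d(X)$ for every regular $k^*$-metrizable $k$-space $X$?
\end{question}

\end{document}
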